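\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\La}{L_\alpha}

\begin{document}
\title{Primitive groups and symmetric designs of fixed index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $\lambda\geq 2$ and let $G$ be a group of automorphisms of a symmetric $(v,k,\lambda)$ design which is primitive on points. We prove that, once $v$ exceeds a bound depending only on $\lambda$, the group $G$ is soluble and $v$ is a prime or the square of a prime. Hall's conjecture, that each $\lambda\geq2$ admits only finitely many symmetric designs, is therefore true for designs with an insoluble primitive group.

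Alternating and classical groups of large rank are excluded without assuming primitivity, by adapting a method of Camina, Gill and Zalesski. Groups of bounded rank are handled by a result on the critical values of products of cyclotomic polynomials.
\end{abstract}

\section{Introduction}

A {\it symmetric $(v,k,\lambda)$ design} $\D$ has $v$ points and $v$ blocks. Every block is a set of $k$ points, and any two points lie in exactly $\lambda$ blocks. It follows that each point lies in $k$ blocks and that two blocks share $\lambda$ points. We call $\lambda$ the {\it index} of $\D$, and we always assume that $\lambda<k<v-1$. The designs of index $1$ are the finite projective planes, and those of index $2$ are called {\it biplanes}.

A conjecture usually attributed to M.~Hall asserts that for each $\lambda\geq2$ there are only finitely many symmetric designs of index $\lambda$ (see \cite{lander}). It is open for every $\lambda$, and it is natural to test it on designs with a large group. For $\lambda=1$ the model result is due to Kantor \cite{kantorodd}: a projective plane with a point-primitive group is Desarguesian or has a prime number of points. Gill \cite{gill} has studied the point-transitive case.

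For $\lambda\geq2$ the results that we know of assume more than primitivity. The designs with a $2$-transitive group were determined in \cite{kantor2}, those with a primitive group of rank $3$ in \cite{demp1,demp2}, and primitive designs on at most $2500$ points were studied in \cite{bgmv}. There is a large literature on flag-transitive designs; for biplanes see \cite{reg1,reg2}. For point-primitive biplanes, sporadic socles are treated in \cite{zz}, and Alavi, Daneshkhah and Praeger \cite{adp} showed that a group preserving a cartesian decomposition is of affine or twisted wreath type. To our knowledge there was no $\lambda\geq2$ for which the designs with an almost simple primitive group were known to be finite in number.

We prove a counterpart of Kantor's theorem for every $\lambda\geq 2$. Some lower bound on $v$, growing with $\lambda$, is unavoidable.

\begin{example}
There are biplanes on $7$, $11$, $16$ and $56$ points which admit the primitive groups $PSL_2(7)$, $PSL_2(11)$, $2^4:S_6$ and $PSL_3(4)$ respectively. The points and planes of $PG(3,q)$ form a symmetric design of index $q+1$ with $q^3+q^2+q+1$ points, on which $PSL_4(q)$ is primitive.
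\end{example}

\begin{theorema}
For each $\lambda\geq2$ there are integers $n_0$ and $v_0$ with the following properties. Let $G$ be a point-transitive group of automorphisms of a symmetric $(v,k,\lambda)$ design.
\begin{enumerate}
\item No simple subnormal subgroup of $G$ is an alternating group of degree greater than $n_0$, or a classical group of dimension greater than $n_0$.
\item If $G$ is primitive on points and $v>v_0$, then $G$ is soluble and has a regular normal subgroup of order $p$ or $p^2$ for some prime $p$. If moreover $\lambda$ is a square, then $v=p$.
\end{enumerate}
\end{theorema}

\begin{corollary}
For each $\lambda\geq2$, only finitely many symmetric designs of index $\lambda$ admit an insoluble point-primitive group of automorphisms.
\end{corollary}

Our starting point is the method used by Camina, Gill and Zalesski \cite{cgz} for line-transitive linear spaces, which builds on lemmas from \cite{cnp}. An element which has few conjugates and fixes one point must fix many points, and this bounds $v$. The bound shows that a point stabilizer is large and contains many of the conjugates, which improves the bound until it becomes impossible. In \cite{cgz} the process starts from the fact that involutions fix points. That fact is not available for even $\lambda$, and we use elements of a suitable odd prime order instead.

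Section \ref{s:background} collects lemmas on designs and on Diophantine equations. Section \ref{s:method} describes the steps of the proof and establishes the result on polynomials which is needed in bounded rank. Sections \ref{s:alt} and \ref{s:classical} prove the first part of Theorem A, and Sections \ref{s:lie} and \ref{s:other} prove the second. The proof depends on the classification of finite simple groups.

\section{Some preliminary lemmas}\label{s:background}

Throughout, $\D$ is a symmetric $(v,k,\lambda)$ design. The relation $k(k-1)=\lambda(v-1)$ can be written as
\begin{equation}\label{e:basic}
\lambda v=k^2-k+\lambda \qquad\mbox{or}\qquad (2k-1)^2=4\lambda v+1-4\lambda .
\end{equation}
In particular $\sqrt{\lambda v}<k<\sqrt{\lambda v}+1$, and so $2k<3\sqrt{\lambda v}$.

\begin{lemma}\cite[Chapter 3]{lander}\label{l:orbit}
An automorphism of $\D$ fixes equally many points and blocks. A group of automorphisms has equally many orbits on points and on blocks.
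\end{lemma}

Sharper forms of the next lemma can be found in \cite{lander}. We include the short proof.

\begin{lemma}\label{l:fix}
Let $g\neq1$ be an automorphism of $\D$ which fixes $f$ points.
\begin{enumerate}
\item $f\leq 2k<3\sqrt{\lambda v}$.
\item If $g$ is an involution and $f>0$, then $f\geq (k-2)/(\lambda+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be a point moved by $g$. A block through $\alpha$ with more than $\lambda$ fixed points is fixed by $g$ and so contains $\alpha^g$. Hence there are at most $\lambda$ such blocks. Every fixed point lies on $\lambda$ of the $k$ blocks through $\alpha$, so $\lambda f\leq \lambda k+k\lambda$.

Now let $g$ be an involution. If $\lambda$ is odd then each $2$-cycle of $g$ lies in a fixed block. Thus $v-f\leq fk$, and $f\geq v/(k+1)>(k-2)/\lambda$. If $\lambda$ is even, take a fixed block $B$ and suppose that it has $j\leq f$ fixed points. Each $2$-cycle in $B$ lies in an odd number of other blocks, and so in another fixed block. That block meets $B$ in $\lambda$ points. Hence $k-j\leq\lambda f$, and $k\leq(\lambda+1)f$.
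\end{proof}

We can now give the analogue of the main inequality of \cite{cgz}.

\begin{lemma}\label{l:main}
Let $L$ be a group of automorphisms of $\D$. Suppose that $1\neq g\in L$ has $w$ conjugates in $L$, and that every point stabilizer in $L$ contains at least $a\geq1$ of them. Then
$$v<\frac{9\lambda w^2}{a^2}.$$
\end{lemma}
\begin{proof}
Count the pairs consisting of a conjugate of $g$ and a point which it fixes. If $g$ fixes $f$ points, this gives $va\leq wf<3w\sqrt{\lambda v}$.
\end{proof}

Call an odd prime $u$ {\it inert} if $1-4\lambda$ is a quadratic non-residue modulo $u$. There are infinitely many inert primes, because $1-4\lambda$ is not a square. For projective planes such primes play a central part in \cite{kantorodd,gill}.

\begin{lemma}\label{l:inert}
Let $u$ be inert and let $L$ be subnormal in a point-transitive group of automorphisms of $\D$. Then every point stabilizer in $L$ contains a Sylow $u$-subgroup of $L$.
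\end{lemma}
\begin{proof}
By (\ref{e:basic}), $u$ does not divide $v$. The length of every $L$-orbit divides $v$.
\end{proof}

Lastly we quote two finiteness theorems. Let $F\in\Q[x]$.
\begin{itemize}
\item (Siegel \cite{siegel}; see also \cite{leveque}.) If $F$ has at least three complex roots of odd multiplicity, then $F(x)$ is a square for only finitely many integers $x$.
\item (Schinzel and Tijdeman \cite{st}.) If $F$ has at least two distinct roots, and $F(x)=z^l$ in integers with $z\geq2$, then $l$ is bounded in terms of $F$.
\end{itemize}

\begin{lemma}\label{l:power}
For fixed $\lambda$, the equation $j(j-1)=\lambda(z^l-1)$ has only finitely many integer solutions with $z\geq2$ and $l\geq3$.
\end{lemma}
\begin{proof}
The second theorem, applied to $(x^2-x+\lambda)/\lambda$, bounds $l$. For each $l\geq3$ the first theorem applies to $(2j-1)^2=4\lambda z^l+1-4\lambda$.
\end{proof}

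\section{Groups with a simple subnormal subgroup}\label{s:method}

\subsection{Notation}

From now on $\lambda\geq2$ is fixed. The word {\it bounded} means bounded in terms of $\lambda$ alone, and {\it large} means greater than a suitable such bound. The constants implied by $O(\,\cdot\,)$ and $\asymp$ also depend only on $\lambda$. We fix two inert primes, and $u$ always denotes one of them.

The stabilizers in $L$ of a point $\alpha$ and a block $B$ are $\La$ and $L_B$. A group of Lie type is defined over a field of size $q$ and characteristic $p$. Here the natural module for $PSU_n(q)$ is over $\mathbb{F}_{q^2}$, and for the Suzuki and Ree groups $q$ is an odd power of $p$. We write $PSL_3^+$ for $PSL_3$ and $PSL_3^-$ for $PSU_3$, and similarly for $PGL_3^\pm$.

\subsection{The method}

The following hypothesis is in force until we reach affine groups in Section \ref{s:affine}.

\begin{hypothesis}
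The group $G$ is a point-transitive group of automorphisms of $\D$, and $L$ is a non-abelian simple subnormal subgroup of $G$.
\begin{itemize}
\item In Steps 1 and 2, $L$ is alternating of large degree $n$ or classical of large dimension $n$.
\item In Steps 3 and 4, $G$ is point-primitive and $v$ is large.
\end{itemize}
\end{hypothesis}

We obtain a contradiction by the following steps.

\begin{itemize}
\item {\bf Step 1 (Bound)}: Choose $g\in L$ of order $u$ with few conjugates. By Lemma \ref{l:inert} we may take $a=1$ in Lemma \ref{l:main}. This bounds $v$, and hence $|L:\La|$ for every $\alpha$.

\item {\bf Step 2 (Stabilizers)}: Deduce that every $\La$ involves a group of almost the same size as $L$, so that $w/a$ is small. A second use of Lemma \ref{l:main} then makes $v$ smaller than the minimal degree of $L$.

\item {\bf Step 3 (Polynomials)}: In bounded rank, write $v=P(x)/N$, where the polynomial $P$ and the integer $N$ come from a finite list. Then apply Corollary \ref{c:poly} below.

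\item {\bf Step 4 (Exceptions)}: Treat the actions to which Step 3 does not apply, by counting fixed points or by examining the orbits of a subgroup on a block.
\end{itemize}

Step 3 rests on the following proposition. It allows us to apply Siegel's theorem without examining the polynomials one at a time.

\begin{proposition}\label{p:poly}
Let $P\in\Z[x]$ be monic of degree $d\geq3$. Suppose that $0$ is a root of $P$ of multiplicity $e\geq1$, and that all other roots are roots of unity. If $d=6$, assume that $e=3$. Then, for every rational number $c\geq\frac34$, the polynomial $P-c$ has at least three roots of odd multiplicity.
\end{proposition}
\begin{proof}
Suppose not. Since $P(0)-c<0$, there is a positive root of odd multiplicity. Hence $P-c=QS^2$, where $Q,S\in\Q[x]$ are monic and $Q$ has degree $1$ or $2$. The degree of $S$ is $s=\lfloor (d-1)/2\rfloor\geq1$. Moreover $S$ divides $P'$ and is coprime to $P$.

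By the Gauss--Lucas argument, a root of $P'$ which is not a root of $P$ is a convex combination, with positive weights, of all the roots of $P$. It therefore has absolute value less than $1$. In particular $0<|S(0)|<1$, and some prime $\ell$ divides the denominator of $S(0)$. Let $\ell^\nu$ be the exact power which does so.

The roots of $S$ are then not all $\ell$-adically integral, so the denominator of $c$ is exactly divisible by $\ell^\mu$ for some $\mu\geq1$. If $P(\xi)=c$ then $|\xi|_\ell>1$, and hence $|\xi|_\ell^d=|c|_\ell$. Multiplying over the roots of $S$ gives $\nu d=\mu s$. Thus $\nu$ is a multiple of $s/(s,d)$.

Let $h$ be the least positive integer with $hS\in\Z[x]$. By Gauss's lemma, $P'=hS\cdot E$ with $E\in\Z[x]$. Now $\ell^\nu$ divides $h$, and $h$ divides $d$. We conclude that
$$\ell^{\,s/(s,d)} \mbox{ divides } h \mbox{ and } d.$$
The exponent is $(d-1)/2$ for $d$ odd, $(d-2)/2$ for $d\equiv0\pmod4$, and $(d-2)/4$ for $d\equiv2\pmod 4$. This forces $d\in\{3,4,6,8\}$. In these cases we are free to replace $P(x)$ by $(-1)^dP(-x)$ and $c$ by $(-1)^dc$.
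\begin{itemize}
\item Suppose that $d=3$ or $4$. Then $S$ has a single root $\xi$, and we may assume that $0<\xi<1$. If $P(1)\neq0$, then $P/x$ is a product of factors $x$ and $x+1$ and at most one factor $x^2+\beta x+1$ with $|\beta|\leq1$. Since $x(x^2+\beta x+1)$ has positive derivative, $P'$ is positive on $(0,1)$, which is false. So $P(1)=0$. For $d=3$ we obtain $|c|\leq2\xi(1-\xi)\leq\frac12$. For $d=4$ the root $1$ has even multiplicity, because $P(\xi)>0$, and so $c\leq2\xi(1-\xi)^2<\frac12$.

\item Suppose that $d=6$. Then $P'=x^2R$, where $R\in\Z[x]$ is a cubic with leading coefficient $6$ and constant term $\pm3$. We have $R=6(x-\xi_0)S$ with $\xi_0$ rational and $|\xi_0S(0)|=\frac12$, so $\frac12<|\xi_0|\leq1$. The numerator of $\xi_0$ divides $3$ and its denominator divides $6$. Hence we may assume that $\xi_0=1$, and this must be a multiple root of $P$. By Rolle's theorem $S$ has a root $\xi\in(0,1)$, and $c\leq2\xi^3(1-\xi)^2\leq\frac18$.

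\item Suppose that $d=8$. Then $h=8$, so $E$ is monic of degree $4$. By Kronecker's theorem its roots are $0$ or roots of unity, and so they are roots of $P$. Thus $P$ has exactly four distinct roots, and we may assume that
$$P=x^e(x-1)^i(x^2+\beta x+1)^j,\qquad i,j\geq1,\quad |\beta|\leq1 .$$
Again $S$ has a root $\xi\in(0,1)$. Since $P(\xi)>0$, the exponent $i$ is even. Hence $e$ is even and $j\leq2$, so $c\leq 9\xi^2(1-\xi)^2\leq\frac9{16}$.
\end{itemize}
Each case contradicts $|c|\geq\frac34$.
\end{proof}

\begin{corollary}\label{c:poly}
In each of the following cases, only finitely many values of $x$ give the number $v$ of points of a symmetric design of index $\lambda$.
\begin{enumerate}
\item $v=P(x)/N$, where $P$ is a fixed polynomial as in Proposition \ref{p:poly}, $N$ is a fixed positive integer, and $x\in\Z$.
\item $v=P(x)$, where $P\in\Q[x]$ is fixed, has positive leading coefficient and vanishes at $0$, and $x$ is a power of a fixed prime $p$.
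\end{enumerate}
\end{corollary}
\begin{proof}
In the first case (\ref{e:basic}) becomes
$$(2k-1)^2=\frac{4\lambda}{N}\,(P(x)-c),\qquad c=N\Bigl(1-\frac1{4\lambda}\Bigr)\geq\frac34,$$
and Siegel's theorem applies. In the second case $F=4\lambda P+1-4\lambda$ is negative at $0$, so it has a positive root of odd multiplicity. Write $x=p^iz^3$ with $0\leq i\leq2$. As a polynomial in $z$, $F(p^iz^3)$ has at least three roots of odd multiplicity, and Siegel's theorem applies again.
\end{proof}

\section{$L=A_n$, $n$ large}\label{s:alt}

Let $g$ be a $u$-cycle, so that $w<n^u$. Step 1 gives
$$|L:\La|\leq v<9\lambda n^{2u}<\binom{n}{2u+1}$$
for every point $\alpha$. For fixed $r$ and large $n$, a subgroup of $A_n$ of index less than $\binom nr$ contains the pointwise stabilizer of a set of fewer than $r$ letters \cite[Theorem 5.2A]{dm}. Hence every $\La$ contains a natural $A_{n-2u}$, and so contains at least half of all $u$-cycles. Lemma \ref{l:main} now gives $v<36\lambda$. This is a contradiction, since $v\geq n$.

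\section{$L$ classical, $n$ large}\label{s:classical}

Let $V$ be the natural module and let $L^*=\Omega(V)$ be the quasisimple matrix group covering $L$. Choose $u\neq p$ and put $m=2(u-1)$. Set $\kappa=2$ if $L$ is linear or unitary, and $\kappa=1$ otherwise.

\subsection{Step 1 (Bound)}

Write $V=V_0\oplus V_1\oplus\dots\oplus V_r$, where $r=\lfloor(n-2)/m\rfloor$ and $\dim V_i=m$ for $i\geq1$. If $V$ carries a form, take the sum to be orthogonal and each $V_i$ with $i\geq1$ to be a sum of hyperbolic planes.

A cyclic group of order $u$ has a module of dimension $u-1$ over $\mathbb{F}_p$ with no non-zero fixed vectors. Let it act on $V_i$ as the sum of this module and its dual, on complementary totally singular subspaces, and trivially on the other $V_j$. This gives commuting elements $g_1,\dots,g_r\in L^*$ of order $u$ with $[V,g_i]=V_i$. They are conjugate in $L^*$.

The conjugacy class of $g=g_1$ maps injectively into $L$. A conjugate is determined by its commutator space, its fixed space and its action on the former. Hence
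\begin{equation}\label{e:w}
w=q^{\kappa mn+O(1)} .
\end{equation}
Lemmas \ref{l:main} and \ref{l:inert} give $v\leq q^{O(n)}$.

\subsection{Step 2 (Stabilizers)}

Let $\alpha$ be any point and let $H$ be the preimage of $\La$ in $L^*$. Then $|L^*:H|\leq q^{O(n)}$. By Witt's lemma and the order formulae, a subspace of dimension or codimension $j\leq n/2$ has at least $q^{(j-2)n/4}$ images under $L^*$. So there is a bounded number $b$ such that every $H$-invariant subspace has dimension or codimension at most $b$.

Let $U'$ be minimal among the $H$-invariant subspaces of dimension greater than $n/2$. Let $U$ be a maximal proper $H$-invariant subspace of $U'$. Then $\dim U\leq b$, and $W=U'/U$ is an irreducible $H$-module of dimension at least $n-2b$. If $V$ carries a form, then $U'\cap U^\perp=U'$ by minimality, and so $U$ is the radical of $U'$. Thus $W$ inherits a non-degenerate form. For orthogonal groups with $q$ even we use only the alternating form here.

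The kernel of $H$ on $W$ has order at most $q^{O(n)}$. The induced group $H^W$ therefore has index at most $q^{O(n)}$ in the isometry group of $W$, which is $GL(W)$ in the linear case. By Liebeck's bounds \cite[Section 5]{liebeck} (see also \cite[Theorem 5.2.4]{kl}), for large $n$ an irreducible subgroup of index less than $q^{n^2/5}$ contains $\Omega(W)$, or else $W$ is symplectic, $q$ is even and the subgroup contains some $\Omega^\pm(W)$. Hence $H^W$ contains one of these groups.

By Lemma \ref{l:inert} we may assume, after conjugation, that $H$ contains $A=\langle g_1,\dots,g_r\rangle$. As an $A$-module, $V\cong W\oplus W'$ with $\dim W'\leq2b$. Each non-trivial irreducible constituent of $V$ is moved by exactly one $g_i$. So at most $2b$ of the $g_i$ act non-trivially on $W'$. Since $r>2b$, some $g_i$ satisfies $\dim[W,g_i]=m$.

The decomposition $W=[W,g_i]\oplus C_W(g_i)$ has at least $q^{\kappa m\dim W-O(1)}$ images under $H^W$, so $g_i$ has at least this many conjugates in $H$. Comparing with (\ref{e:w}), we see that Lemma \ref{l:main} holds with $w/a\leq q^{O(1)}$. Therefore $v\leq q^{O(1)}$. But a non-trivial orbit of $L$ has length at least $q^{n-3}$ \cite[Table 5.2.A]{kl}, which is a contradiction for large $n$.

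This completes the proof of the first part of Theorem A.

\section{$L$ of Lie type, $G$ almost simple}\label{s:lie}

Suppose that $G$ is primitive with socle $L$, and that $v$ is large. By the first part of Theorem A, $L$ is a group of Lie type of bounded rank, and so $q$ is large. The group $L$ is transitive on points, and hence on blocks.

Write $L=O^{p'}(\Gb_\sigma)$, where $\Gb$ is a simple algebraic group of adjoint type and $\sigma$ is a Steinberg endomorphism. We use the following standard summary of the theory of maximal subgroups. For classical groups it comes from Aschbacher's theorem together with the results on representations in \cite[Chapter 5]{kl}; see \cite{lsclass,lsexc,seitztest}. For exceptional groups see \cite{lsexc}.

\begin{proposition}\label{p:max}
There is a number $N_0$, depending only on the rank of $\Gb$, such that one of the following holds.
\begin{enumerate}
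\item[(a)] $\La$ is a parabolic subgroup of $L$.
\item[(b)] $\La$ contains $L\cap X_\sigma$ with index at most $N_0$, where $X$ is a proper connected reductive $\sigma$-stable subgroup of $\Gb$, possibly trivial.
\item[(c)] $\La=L\cap\Gb_\tau$, where $\tau$ is a Steinberg endomorphism with $\tau^t=\sigma$ for some prime $t$.
\end{enumerate}
\end{proposition}

In case (c) we put $q_0=q^{1/t}$. If $q_0$ is bounded then so is $|\La|$, and we include this in case (b) by increasing $N_0$. Thus $q_0$ is large in case (c).

\subsection{Step 3 (Polynomials)}

Consider case (b), and suppose first that $L$ is not a Suzuki or Ree group. Since $L$ is normal of bounded index in $\Gb_\sigma$, we have
$$v=\frac{|\Gb_\sigma:X_\sigma|}{N}$$
for a bounded positive integer $N$. Each of $|\Gb_\sigma|$ and $|X_\sigma|$ is the value at $q$ of a product of cyclotomic polynomials and a power of $x$. The degree is the dimension of the group, and the exponent of $x$ is its number of positive roots.

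There are finitely many possibilities for $N$ and these two polynomials, so we may regard them as fixed. The quotient $P$ of the polynomials is itself a polynomial, since otherwise $P(q)$ would be an integer for only finitely many $q$. Let $d$ be its degree and $e$ the multiplicity of the root $0$. Then
$$d=\dim\Gb-\dim X,\qquad d-2e=\operatorname{rank}\Gb-\operatorname{rank}X .$$
Also $e\geq1$, because $X$ does not contain a maximal unipotent subgroup of $\Gb$.

A proper reductive subgroup of a simple algebraic group of rank $r$ has codimension at least $2r-1$. Thus if $d=6$ then $r\leq3$. If in addition $e\neq3$, then $X$ has rank at most $r-2$. This gives $X=1$ for $r=2$ and $\dim X\leq3$ for $r=3$, whence $d\geq8$, which is absurd. So Corollary \ref{c:poly}(1) bounds $v$ unless $d\leq2$. In that case $L=PSL_2(q)$ and $X$ is a maximal torus.

If $L$ is a Suzuki or Ree group, then $p\in\{2,3\}$ and $q=px^2$ with $x$ a power of $p$. The order formulae express $v$ as one of finitely many rational polynomials in $x$, each vanishing at $0$. Corollary \ref{c:poly}(2) bounds $v$.

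Now consider case (c) with $t=2$. In the same way $v=|\Gb_\sigma:\Gb_\tau|/N$. The index is given by a polynomial in $q_0$ of degree $\dim\Gb$ or, if $\Gb_\tau$ is a Suzuki or Ree group, by a polynomial in $q$ of degree $5$, $7$ or $26$. It is monic and vanishes at $0$, and its other roots are roots of unity. The degree is at least $3$ and is not $6$, so Corollary \ref{c:poly}(1) applies. It also applies when $t=3$ and $\Gb$ has type $A_2$, where the degree is $16$.

\subsection{Step 4 (Exceptions)}

\subsubsection{$\La$ parabolic}

Here $p$ does not divide $v$, so a Sylow $p$-subgroup of $L$ fixes a block $B$. Its orbits on points are the Bruhat cells. Their number is bounded, their lengths are powers of $q$, and just one has length $1$. Let $q^s$ be the least length greater than $1$. Suppose that $i$ cells have this length and that $j$ of these lie in $B$. Then
$$v\equiv1+iq^s,\qquad k\equiv\delta+jq^s \pmod{q^{s+1}},$$
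where $\delta\in\{0,1\}$. From $k(k-1)=\lambda(v-1)$ we obtain $\lambda i\equiv\pm j\pmod q$. Since $\lambda\geq2$ and $0\leq j\leq i$, this gives $q\leq(\lambda+1)i$, a contradiction.

\subsubsection{$L=PSL_2(q)$, $\La$ dihedral}

We have $v=q(q+\eta)/2$ with $\eta=\pm1$, and $\La$ has a cyclic subgroup $T$ of order $(q-\eta)/(2,q-1)$. By Lemma \ref{l:orbit}, $T$ fixes a block. A subgroup of $T$ of order greater than $2$ fixes only the point $\alpha$, so the other orbits of $T$ on points have length $|T|$ or $|T|/2$. Hence
$$k=\delta+j(q-\eta)/4,$$
where $\delta\in\{0,1\}$ and $j$ is a non-negative integer. As $k=O(q)$, the integer $j$ is bounded. For fixed $\delta$, $j$ and $\eta$, the equation $k^2-k+\lambda=\lambda q(q+\eta)/2$ is not an identity in $q$, because its left side is positive at $q=0$. So it has at most two solutions, and $q$ is bounded.

\subsubsection{$\La$ a subfield subgroup, $t$ odd}

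Define $D$ by $|L|\asymp q^D$. Then $v\asymp(q/q_0)^D$, and so $q/q_0$ is large. An element $g\in\La$ fixes at least $|C_L(g):C_{\La}(g)|$ points.

Suppose that $L$ is not a Suzuki or Ree group, and take $g$ to be a long root element. This index is then $\asymp(q/q_0)^{D-2h^\vee+2}$, where $h^\vee$ is the dual Coxeter number. The exponent exceeds $D/2$ unless $\Gb$ has type $A_1$ or $A_2$. For ${}^2F_4(q)$ we have $D=26$, and a $2$-central involution gives the exponent $15$. An exponent greater than $D/2$ contradicts Lemma \ref{l:fix}(1).

If $L$ is $PSL_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, then $\La$ has a single class of involutions. Such an involution $g$ fixes exactly $|C_L(g):C_{\La}(g)|\asymp(q/q_0)^{(D-1)/2}$ points, where $D=3$, $5$ or $7$. This contradicts Lemma \ref{l:fix}(2).

We are left with $L=PSL_3^\epsilon(q)$ and $t\geq5$. Here $\La=PSL_3^\epsilon(q_0)$, and the action of $L$ on points extends to an action of $PGL_3^\epsilon(q)$ with stabilizer $PGL_3^\epsilon(q_0)$. We will find a smaller design inside $\D$.

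\begin{lemma}\label{l:block}
Every block stabilizer $L_B$ is conjugate to $\La$ in $\Gb=PGL_3(\overline{\mathbb{F}}_p)$.
\end{lemma}
\begin{proof}
We use the theorem of Mitchell and Hartley \cite{mitchell,rhartley}: a finite subgroup of $\Gb$ of order greater than $2520$ which preserves no point, line, triangle or conic is conjugate to some $PSL_3^\eta(q_1)$ or $PGL_3^\eta(q_1)$.

We have $|L_B|=|\La|$. Take a prime $s>3$ dividing $q_0^2+\epsilon q_0+1$. As $(t,6)=1$, it divides $q^2+\epsilon q+1$, and so an element of order $s$ in $L_B$ is irreducible on the natural module. Its lift of order $s$ has no eigenvalue $1$, so $L_B$ preserves no conic. Since $q_0^3$ divides $|L_B|$, the irreducible group $L_B$ lies neither in a torus nor in the normalizer of one. Hence it is absolutely irreducible and preserves no triangle. The theorem applies, and comparing orders gives the result.
\end{proof}

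Let $y\in\La$ be a regular unipotent element and let $Z=C_{\Gb}(y)$, an abelian group. Put $C=Z\cap L$ and $Y=Z\cap\La$, so that $|C|=q^2$ and $|Y|=q_0^2$. The elements of $Y$ which are not regular form a subgroup of index $q_0$, and every other element of $Y$ has centralizer $Z$.

Suppose that a conjugate $\La^g$, with $g\in\Gb$, contains a regular element of $Y$. The regular unipotent elements of $\La$ are all conjugate under $PGL_3^\epsilon(q_0)$, which normalizes $\La$. So we may choose $g$ in $Z$, and then $Z\cap\La^g=Y$. With Lemma \ref{l:block}, this shows that every point and every block either has stabilizer exactly $Y$ in $C$, or lies in a $Y$-orbit of length at least $q_0>\lambda$. The first alternative holds precisely when the point or block is fixed by $y$.

In the action of $PGL_3^\epsilon(q)$ we see that $y$ fixes $f=|C:Y|=q_0^{2(t-1)}$ points. By Lemma \ref{l:orbit} it also fixes $f$ blocks, and $C$ is transitive on these. Each of them therefore contains the same number $j$ of fixed points. The $\lambda$ blocks through two fixed points are permuted by $Y$, and so are all fixed. Counting pairs of fixed points gives
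$$j(j-1)=\lambda\bigl(q_0^{2(t-1)}-1\bigr).$$
By Lemma \ref{l:power} both $q_0$ and $t$ are bounded. This contradiction completes the almost simple case.

\section{$G$ not almost simple}\label{s:other}

Let $G$ be primitive but not almost simple, and let $v$ be large. By Lemma \ref{l:power}, $v$ is not an $l$-th power for any $l\geq3$. The O'Nan--Scott theorem \cite[Theorem 4.1A]{dm} leaves three possibilities, which we take in turn.

\subsection{Diagonal action}

Here the socle is $L^{i+1}$ and $v=|L|^i$, with $i=1$ or $2$. By the first part of Theorem A, $L$ is of Lie type and bounded rank. The Suzuki and Ree groups are excluded by Corollary \ref{c:poly}(2). For the other groups $v=P(q)/N$, where $P(q)=|\Gb_\sigma|^i$ has degree $i\dim\Gb$ and $N$ is a bounded integer. Corollary \ref{c:poly}(1) applies unless $L=PSL_2(q)$ and $i=2$.

In that case take an involution $g\in L$. The element $(g,g,g)$ fixes $|C_L(g)|^2\leq(q+1)^2$ points, whereas $k>|L|$. This contradicts Lemma \ref{l:fix}(2).

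\subsection{Product action}

Here the point set is $\Delta\times\Delta$ and the socle is $M=M_1\times M_2$. Each $M_i$ is a direct product of non-abelian simple groups, and acts transitively but not regularly on the $i$-th coordinate. Put $z=|\Delta|$, so that $v=z^2$.

By Lemma \ref{l:orbit}, $M$ is transitive on blocks and $M_1$ has $z$ orbits on blocks, each of length $z$. Let $B$ be a block and let $K$ be its stabilizer in $M_1$. Then $|K|=|M_1|/z$, which is also the order of the stabilizer in $M_1$ of an element of $\Delta$.

For each $i$ there are $v(z-1)$ ordered pairs of distinct points lying in a common $M_i$-orbit. By block-transitivity, $B$ contains exactly $\lambda(z-1)$ of them. In particular an $M_2$-orbit meets $B$ in $O(\sqrt z)$ points. The fixed points of a non-identity element of $M_1$ form a union of $M_2$-orbits, and by Lemma \ref{l:fix}(1) there are fewer than $3\sqrt\lambda$ of these. Hence the number $\omega$ of orbits of $K$ on $B$ satisfies
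$$\omega\leq \frac{k}{|K|}+O(\sqrt z).$$
On the other hand each $K$-orbit lies in an $M_1$-orbit, so the Cauchy--Schwarz inequality gives
$$\frac{k^2}{\omega}\leq k+\lambda(z-1)\leq2\lambda z .$$
Since $k^2>\lambda z^2$, we have $\omega>z/2$. For large $z$ it follows that $|K|<4k/z<6\sqrt\lambda$.

Now take $1\neq g\in M_1$ fixing an element of $\Delta$. Its centralizer permutes its fewer than $3\sqrt\lambda$ fixed points in $\Delta$, so $|C_{M_1}(g)|<18\lambda$. By a theorem of B.~Hartley \cite{bhartley}, a finite group having an element with centralizer of bounded order has a soluble normal subgroup of bounded index. Thus $|M_1|$ is bounded, a contradiction.

\subsection{Affine action}\label{s:affine}

Here $G$ has a regular elementary abelian normal subgroup of order $v=p$ or $p^2$. If $v=p$ then $G\leq AGL_1(p)$ is soluble.

Suppose that $v=p^2$, so that $p$ is odd. If $G$ were insoluble, then $G_\alpha\cap SL_2(p)$ would have even order and would contain $-1$. This involution fixes exactly one point, contrary to Lemma \ref{l:fix}(2). Finally, if $\lambda$ is a square then (\ref{e:basic}) expresses $4\lambda-1$ as the difference of the squares $4\lambda p^2$ and $(2k-1)^2$, and this bounds $p$.

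The proof of Theorem A is complete.

\section{Concluding remarks}

Theorem A reduces Hall's conjecture for point-primitive designs to a question about difference sets in elementary abelian groups of order $p$ and $p^2$. We have not settled that question. For $\lambda=1$ the corresponding case, of planes with a prime number of points, is the one left open in \cite{kantorodd}.

We have not computed $n_0$ or $v_0$. The value of $n_0$ is governed by the two smallest inert primes, which for biplanes are $3$ and $5$. A value for $v_0$ would require explicit forms of the two Diophantine theorems in Section \ref{s:background}.

In bounded rank, primitivity is what confines $v$ to finitely many polynomial families. For an imprimitive action the stabilizer may meet a torus in an arbitrary subgroup, and Step 3 would need to be replaced.

\end{document}
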